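# Facets of Order Polytopes with a Given Independent Term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doignon and Rexhep classified the facet-defining inequalities of the partial order, interval order and semiorder polytopes which are primary, meaning that all coefficients and the independent term lie in $\{-1,0,1\}$. They left open the same problem for strict weak orders and linear orders. For the first three polytopes we allow arbitrary integer coefficients and any independent term $\beta$, and we characterize the facet-defining inequalities by a criterion which takes polynomial time for each fixed $\beta$. For interval orders and semiorders the time is $n^{O(\beta)}$, which is optimal under the Exponential Time Hypothesis. For $\beta=1$ we give a combinatorial classification; it contains infinitely many nonprimary facets of the semiorder polytope. For the other two polytopes, recognizing primary facet-defining inequalities is DP-complete, and every pattern of coefficients $-1,0,1$ occurs inside one of them.

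**Keywords:** semiorder polytope, weak order polytope, facet-defining inequality, critical graph.

**MSC Classification:** 06A07, 52B12, 68Q17.

## 1. Introduction

Suppose that a subject compares alternatives according to a randomly drawn order relation. The possible vectors of binary choice probabilities then form a polytope, whose facet-defining inequalities (FDI's) are the irredundant constraints of the model. Partial orders, interval orders, semiorders, strict weak orders and linear orders give five such polytopes. Complete lists of FDI's are known only for a few alternatives.

Doignon and Rexhep (2016) proposed to classify the primary FDI's. They succeeded for the first three polytopes, the semiorder case being their main result. Later work provides extended formulations (Davis-Stober et al., 2018) and new families of facets of the weak order polytope (Escobedo and Yasmin, 2020). To our knowledge, the classification has been extended neither to larger coefficients nor to the last two polytopes.

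We address both questions. We consider all inequalities with integer coefficients and grade them by their independent term $\beta$, as Oosten, Rutten and Spieksma (2001) did for the clique partitioning polytope. The table gives the complexity of recognizing FDI's on $n$ alternatives.

| Polytope | Each fixed $\beta\geqslant0$ | Dependence on $\beta$ |
|---|---|---|
| partial orders | polynomial | exponent independent of $\beta$ |
| interval orders, semiorders | polynomial | exponent $O(\beta)$, optimal under ETH |
| strict weak orders, linear orders | DP-complete | |

When $\beta$ is part of the input, all five problems are DP-complete. All the hardness results hold for coefficients in $\{-1,0,1\}$.

Sections 3 and 4 give the characterization for arbitrary $\beta$, which is a rank criterion. For $\beta=1$, Section 5 gives a purely combinatorial one: it removes the restriction on the coefficients from the theorems of Doignon and Rexhep. Sections 6 and 7 establish the lower bounds. In particular, unless NP = coNP, the primary FDI's of the strict weak order polytope have no characterization by efficiently checkable certificates. Section 8 shows, with no complexity assumption, that these FDI's have no forbidden configuration of coefficients.

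## 2. Background: Order Relations, their Polytopes and Critical Graphs

Let $A_n$ be the set of ordered pairs of distinct elements of $[n]=\{1,\dots,n\}$. All orders are strict. A partial order $S$ is an *interval order* when it has the *Ferrers property*: $(i,j),(k,l)\in S$ implies $(i,l)\in S$ or $(k,j)\in S$. Equivalently, there are closed real intervals, one per element, such that $(i,j)\in S$ exactly when the interval of $i$ lies to the left of that of $j$.

The relation $S$ is a *semiorder* when $S=\{(i,j): f(j)-f(i)>1\}$ for some real map $f$. By the Scott–Suppes theorem, the semiorders are the interval orders in which no element is incomparable to all members of a three-element chain. Replacing the threshold $1$ with $0$ gives the *strict weak orders*, whose incomparable elements we call *tied*.

The convex hulls in $\mathbb R^{A_n}$ of the characteristic vectors of the five types of orders are denoted by
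$$P^n_{\rm LO}\subseteq P^n_{\rm SWO}\subseteq P^n_{\rm SO}\subseteq P^n_{\rm IO}\subseteq P^n_{\rm PO}.$$
The last four are full-dimensional. The affine hull of the first is given by the equations $x_{ij}+x_{ji}=1$. We study inequalities
$$a\cdot x\leqslant\beta,\qquad a\in\mathbb Z^{A_n},\ \beta\in\mathbb Z. \tag{1}$$
The *weight* of a relation $R$ is $a(R)=\sum_{(i,j)\in R}a_{ij}$. An order is *tight* if its weight is $\beta$, and a pair is *null* if its coefficient is $0$. We also write $x(i,j)$ for $x_{ij}$.

We need two facts about orders. First, let $X$ and $Y$ be disjoint. If $S$ is a partial order, so is $S\cap(X\times Y)$. If $S$ is an interval order, then $S\cap(X\times Y)$ is a semiorder, because it has the Ferrers property and no three-element chain.

Second, partial orders, interval orders and semiorders form *well-graded* families (Doignon and Falmagne, 1997): one can pass from any member $R$ to any member $S$, within the family, by $|R\triangle S|$ additions or deletions of a single pair.

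For an undirected graph $G$, let $\alpha(G)$ be the largest size of a stable set. A vertex set $U$ spans at least $|U|-\alpha(G)$ edges. An edge $uv$ is *critical* if its deletion increases $\alpha$. Equivalently, some set $J_0$ avoiding $u,v$ makes both $J_0\cup\{u\}$ and $J_0\cup\{v\}$ maximum stable sets. The graph is *critical* if all its edges are.

The class DP consists of the intersections of a language in NP with a language in coNP (Papadimitriou and Yannakakis, 1984). FDI recognition belongs to DP for our five polytopes: validity is in coNP, and suitable tight and nontight vertices certify the dimension of the face. We use two hardness results.

- It is DP-complete to decide whether a CNF formula is *minimally unsatisfiable*, that is, unsatisfiable but satisfiable after the deletion of any clause (Papadimitriou and Wolfe, 1988).
- Under the Exponential Time Hypothesis (ETH), no algorithm decides $\alpha(G)\geqslant k$ in time $\varphi(k)|V(G)|^{o(k)}$ with $\varphi$ computable (Chen et al., 2006).

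## 3. General Conditions on Inequalities with a Given Independent Term

In this section, "order" refers to one fixed type among partial orders, interval orders and semiorders. The empty relation and all single pairs are orders. Hence no inequality with $\beta<0$ is valid, and the FDI's with $\beta=0$ are the positive multiples of the inequalities $-x_{ij}\leqslant0$. Assume from now on $\beta\geqslant1$.

The *trace* of an order is the set of its nonnull pairs. A trace is *small* if its pairs involve at most $9\beta$ elements. A pair is *free* if two orders having the same small trace of weight $\beta$ disagree on it. Let $Z$ be the set of pairs which are not free. Form a matrix $M$ with one row for each small trace of weight $\beta$: the row is the characteristic vector, restricted to $Z$, of any order with that trace.

**Theorem 1.** *For each of $P^n_{\rm PO}$, $P^n_{\rm IO}$ and $P^n_{\rm SO}$, the following hold.*

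1. *Inequality (1) is valid if and only if every small trace has weight at most $\beta$.*
2. *It is an FDI if and only if it is valid and $M$ has rank $|Z|$.*
3. *The coefficients of an FDI lie in $[-\beta,\beta]$ for $P^n_{\rm PO}$ and $P^n_{\rm IO}$, and in $[1-3\beta,\beta]$ for $P^n_{\rm SO}$.*

The proof rests on a lemma which adapts to signed weights the classical lower bounds on maximum cuts (see Erdős, Gyárfás and Kohayakawa, 1997).

**Lemma 1.** *Let $S$ be an order such that $S_X=S\cap(X\times([n]\setminus X))$ has weight at most $\beta$ for every $X\subseteq[n]$. Then the trace of $S$ involves at most $3(4\beta-a(S))$ elements.*

*Proof.* For $\sigma\in\{-1,1\}^n$ and $X=\{i:\sigma_i=1\}$, we have
$$Q(\sigma):=-\sum_{(i,j)\in S}a_{ij}\sigma_i\sigma_j=2a(S_X)+2a(S_{[n]\setminus X})-a(S)\leqslant4\beta-a(S).$$
View the trace as a simple undirected graph without isolated vertices. Take a maximal matching, with $\nu$ edges, and let $U$ be the stable set of unmatched vertices. We choose $\sigma$ at random in two ways.

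First, give independent uniform signs to the vertices of $U$ and to one end of each matching edge. Sign the other ends so that the matching edges contribute positively to $Q$. Each of them contributes at least $1$, and every other edge has expected contribution $0$. So $\max Q\geqslant\nu$.

Second, give independent uniform signs to the vertices outside $U$. Select one edge at each $u\in U$, and sign $u$ so that this edge contributes positively. Again every other edge has expected contribution $0$, so $\max Q\geqslant|U|$.

The number of vertices is therefore $2\nu+|U|\leqslant3\max Q$. ∎

*Proof of Theorem 1.* 1) Necessity is clear. Conversely, suppose $a(S)>\beta$. If the hypothesis of Lemma 1 holds, then $S$ has a small trace. Otherwise, choose disjoint $X,Y$, with $X\cup Y$ minimal, such that the order $T=S\cap(X\times Y)$ has weight $\beta+\delta$ with $\delta\geqslant1$. By minimality, the pairs of $T$ containing any given element of $X\cup Y$ have total weight at least $\delta$. Thus $\delta|X\cup Y|\leqslant2(\beta+\delta)$, so $|X\cup Y|\leqslant2\beta+2$ and $T$ has a small trace.

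2) Let (1) be valid, with a nonempty face. By Lemma 1, all tight orders have small traces. So the projection of the face on $\mathbb R^Z$ is the convex hull of the rows of $M$. These rows lie in the hyperplane $a\cdot x=\beta$, which misses the origin. The projection thus has dimension $\operatorname{rank}M-1$.

Take two tight orders with the same trace which disagree on a given free pair. A sequence joining them as in the definition of well-gradedness changes only null pairs, so it consists of tight orders. Hence the unit vector of the free pair is parallel to the face. The face therefore has dimension $n(n-1)-|Z|+\operatorname{rank}M-1$.

3) Single pairs give $a_{ij}\leqslant\beta$. Since the facet is not the one given by $x_{ij}=0$, some tight order $S$ contains $(i,j)$.

For partial orders and interval orders, deleting from $S$ all pairs starting at $i$ leaves an order. So these pairs have nonnegative total weight. Those with positive coefficients form an order, of weight at most $\beta$. Hence $a_{ij}\geqslant-\beta$.

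For semiorders, choose $X$ uniformly among the sets containing both or neither of $i,j$. The mean of $a(S_X)$ is $(\beta-a_{ij})/4$. It is less than $\beta$, since $X=\varnothing$ gives $0$. Hence $a_{ij}>-3\beta$. ∎

**Corollary 1.** *For $P^n_{\rm IO}$ and $P^n_{\rm SO}$, one can decide whether (1) is an FDI in time $n^{O(\beta)}$ times a polynomial in the input size.*

*Proof.* Given sets $F,F'$ of pairs, we can decide in polynomial time whether some order contains $F$ and avoids $F'$, and find one. Indeed, this is a system of strict and weak linear inequalities in the endpoints of the intervals.

Every small trace is the trace of an order on some $r\leqslant\min(n,9\beta)$ elements, and there are at most $(2r)!$ interval orders on $r$ given elements. This leaves $n^{O(\beta)}$ candidates. The test above tells which of them are traces of orders on all of $[n]$. With one more pair prescribed or forbidden, it tells which pairs are free. It remains to compute a rank. ∎

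## 4. The Facet-Defining Inequalities of the Partial Order Polytope

For partial orders, the whole inequality involves few elements.

**Theorem 2.** *The nonnull pairs of an FDI (1) of $P^n_{\rm PO}$ with $\beta\geqslant1$ involve at most $2\beta+1$ elements, and this bound is sharp for every $\beta$. The FDI's can be recognized in time $\varphi(\beta)$ times a polynomial in the input size.*

*Proof.* Let $C_1,\dots,C_r$ be the vertex sets of the nontrivial components of the undirected graph formed by the pairs with positive coefficients. Let $a^s$ be the restriction of $a$ to the pairs inside $C_s$, and let $\beta_s$ be its maximum on the polytope. A disjoint union of partial orders is a partial order, so on the polytope
$$a\cdot x\leqslant\sum_s a^s\cdot x\leqslant\sum_s\beta_s\leqslant\beta.$$
The facet thus satisfies $a^1\cdot x=\beta_1$, which forces $a=a^1$.

Take a spanning tree of $C_1$ made of pairs with positive coefficients, and 2-colour it. At least half of its pairs start in the same colour class, and they form a partial order. Hence $(|C_1|-1)/2\leqslant\beta$.

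The algorithm rejects inequalities involving more elements. Otherwise it applies Theorem 1, trying all sets of nonnull pairs as traces. Here some order contains $F$ and avoids $F'$ exactly when the transitive closure of $F$ is irreflexive and avoids $F'$. Sharpness comes from the odd cycle inequalities of Müller (1996), which are covered by the next lemma. ∎

Let $D$ be one of the following digraphs, regarded as a set of pairs.

- A directed cycle of length $2\beta+1$.
- The digraph obtained from an arbitrarily oriented connected graph $H$, with at least three vertices, by taking a pair $(p_v,q_v)$ for each vertex $v$, and pairs $(q_u,m_e),(m_e,p_v)$ for each edge $e=(u,v)$.

Let $L$ be the graph on the pairs of $D$ in which $(i,j)$ is adjacent to $(j,k)$. Call $(i,k)$ the *shortcut* of this edge. The shortcuts are distinct and lie outside $D$. Let $a^D$ equal $1$ on $D$, $-1$ on the shortcuts and $0$ elsewhere.

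**Lemma 2.** *The maximum weight of a partial order on the vertices of $D$ is $\alpha(L)$. Moreover, $a^D\cdot x\leqslant\alpha(L)$ is an FDI if and only if $L$ is critical.*

*Proof.* A partial order $S$ contains the shortcut of every edge spanned by $S\cap D$, and stable sets of $L$ are partial orders. This gives the maximum. If an edge is not critical, the same argument applies to $L$ without that edge. Its shortcut then lies in no tight order, and we have no facet.

Let $L$ be critical, and let $d\cdot x=\delta$ hold on the face. For a null pair $(s,t)$, we claim that some maximum stable set $F$ has no pair entering $s$, and is such that $(s,t')$ is null whenever $(t,t')\in F$.

For the first requirement, choose $F$ containing a pair which leaves $s$. If $D$ has no such pair, choose $F$ avoiding the only pair entering $s$. The second requirement can fail only if two pairs of $D$ enter $t'$. Then $t'=p_v$, the only pair leaving $t$ is $(t,p_v)$, and $s\in\{m_e,q_u\}$ for an edge $e=(u,v)$. In this case, criticality provides $F$ containing $(p_v,q_v)$ which remains stable when that pair is replaced with $(m_e,p_v)$. This $F$ avoids $(t,p_v)$ and $(q_u,m_e)$, so it suits $s=m_e$. By maximality it contains $(p_u,q_u)$, and replacing that pair with $(q_u,m_e)$ suits $s=q_u$. The claim is proved.

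Now $F\cup\{(s,t'):(t,t')\in F\}$ is a tight partial order, and it remains one when $(s,t)$ is added. So $d$ vanishes on null pairs.

For an edge $bb'$ of $L$, choose $F_0$ with $F_0\cup\{b\}$ and $F_0\cup\{b'\}$ maximum stable. These two sets are tight orders, and so is their union with the shortcut $c$ of $bb'$. Hence $d_b=d_{b'}=-d_c$. As $L$ is connected, $d$ is a multiple of $a^D$. ∎

## 5. The Facet-Defining Inequalities with Independent Term One

By Theorem 1, every FDI $a\cdot x\leqslant1$ of $P^n_{\rm PO}$ or $P^n_{\rm IO}$ with integer coefficients is primary. So the lists of Doignon and Rexhep for these two polytopes remain complete without their restriction on the coefficients. For semiorders, new facets appear.

Let $A$ and $B$ be the sets of pairs with positive and negative coefficients. Paths are directed and have distinct elements. A *bypass* of a path $i,j,k,l$ in $A$ is a path in $B$, with no interior element in $\{i,j,k,l\}$, which goes

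- from $i$ to $k$, or from $j$ to $l$, in at most two steps, or
- from $i$ to $l$ in two or three steps.

We keep the labels of Doignon and Rexhep for the following conditions. The alternative $a_{il}\leqslant-2$ in the last one is new.

**Condition C1.** All coefficients on $A$ equal $1$, and no two pairs in $A$ have the same first element or the same second element.

**Condition C2.** If $(i,j),(k,l)\in A$ involve four elements, then $(i,l)\in B$. Such a pair $(i,l)$ is called *forced*.

**Condition C4.** For each path $i,j,k$ in $A$, some path in $B$ goes from $i$ to $k$ in at most two steps.

**Condition C5′.** Each path $i,j,k,l$ in $A$ has a bypass or satisfies $a_{il}\leqslant-2$.

A primary inequality $a\cdot x\leqslant1$ is *exceptional* if, up to relabelling, $A$ is the cycle $1,2,3,4$, and $B$ consists of the reversed cycle, the pair $(6,5)$, and the pairs $(5,i),(i,6)$ for $1\leqslant i\leqslant4$.

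**Theorem 3.** *Let $a$ be an integer vector with $A$ and $B$ nonempty. Then $a\cdot x\leqslant1$ is an FDI of $P^n_{\rm SO}$ if and only if*

1. *Conditions C1, C2, C4 and C5′ hold;*
2. *adding $1$ to any negative coefficient destroys one of them;*
3. *the inequality is not exceptional.*

*For a nonprimary FDI, $A$ consists of a four-element cycle, or of a path with three, four or five pairs, together with any number of isolated pairs.*

For primary inequalities, the equivalence is the main theorem of Doignon and Rexhep (2016, Theorem 12 of the arXiv version), and we use it as such. The next lemma adapts their proof of validity.

**Lemma 3.** *The inequality $a\cdot x\leqslant1$ is valid for $P^n_{\rm SO}$ if and only if the four conditions hold.*

*Proof.* If C1 fails, one or two pairs form a violating semiorder. If C2 fails, so do $(i,j),(k,l),(i,l)$. For the other conditions we use representations $f$ with threshold $3$.

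If C4 fails, place $i,j,k$ at $0,4,8$. Place any other element $p$ at $3$ if $(i,p)\in B$, and at $5$ otherwise. The semiorder avoids $B$, so its weight is at least $2$.

If C5′ fails, place $i,j,k,l$ at $0,4,8,12$. Place any other $p$ at $3$ if $(i,p)\in B$, at $9$ if $(p,l)\in B$, and at $6$ otherwise. As there is no bypass, this is unambiguous and the semiorder meets $B$ at most in $(i,l)$. Its weight is again at least $2$.

Conversely, assume the conditions and let $S$ be a semiorder. Then $S\cap A$ is a disjoint union of paths, with $m$ pairs and $t$ interior elements in all. By C2 and the Ferrers property, any two disjoint pairs in $S\cap A$ give a forced pair in $S\cap B$. By C1, these forced pairs are distinct. Hence $a(S)\leqslant m-\binom m2+t$, and so
$$a(S)\geqslant2\ \text{ implies that $S\cap A$ is a path with two or three pairs.} \tag{2}$$
This used only C1 and C2.

If the ends of a chain of $r$ steps in $S$ are joined by a path of at most $r$ steps, then $f$ increases by more than the threshold on some step of that path. So the path meets $S$. Thus C4 gives $a(S)\leqslant2-1$ in the first case of (2). In the second case, C2 and C5′ give $a(S)\leqslant3-2$. ∎

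*Proof of Theorem 3.* Requirement 1 is necessary by Lemma 3. If Requirement 2 fails at a pair $b$, then $x_b=0$ on the face, which is not a facet. It remains to show that a nonprimary $a$ satisfying Requirements 1 and 2 has the stated form and gives a facet.

By Requirement 2, after relabelling, $A$ contains a path $1,2,3,4$ with no bypass and with $a_{14}=-2$. Call *tails* and *heads* the first and second elements of the pairs in $A$. No element $t\notin\{1,2,3,4\}$ is both a tail and a head, since $(1,t)$ and $(t,4)$ would be forced and would form a bypass. All other components of $A$ are thus single pairs, and there are two cases.

*Cycle case: $(4,1)\in A$.* The reversed cycle is forced, and it ensures C4. We claim that $(1,j)\notin B$ whenever $j$ is not a head. Otherwise $(1,j)$, which is not forced, lies by Requirement 2 on a bypass of one of the four paths in the cycle. This bypass starts at $1$. It ends at $3$ after two steps, or at $4$ after two or three steps. So it is a bypass of $1,2,3,4$, a contradiction.

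*Path case: the component is $1,2,3,4$, possibly preceded by an element $0$ and possibly followed by an element $5$.* Since there is no bypass, C4 requires $(4,3),(2,1)\in B$. These two pairs, the forced pairs and $a_{14}=-2$ already ensure all the conditions:

- C4 holds through the paths $1,4,3$ and $2,1,4$, and where needed $0,3,2$ and $3,2,5$;
- $1,4,3$ is a bypass of $0,1,2,3$, and $2,1,4$ is a bypass of $2,3,4,5$.

By Requirement 2, $B$ contains nothing else, and its coefficients other than $a_{14}$ equal $-1$.

Consider now an equation holding on the face. After subtracting a multiple of $a\cdot x=1$, it reads $d\cdot x=0$. We show $d=0$ on five types of pairs in turn.

*Type 1: pairs in $A$.* Each forms a tight semiorder.

*Type 2: null pairs $(i,j)$ with $i$ a tail or $j$ a head.* Together with the corresponding pair in $A$, such a pair forms a tight semiorder.

*Type 3: other null pairs $(i,j)$.* It suffices to find $(k,l)\in A$, disjoint from $(i,j)$, such that $(k,j)$ or $(i,l)$ is outside $B$. That pair is then of Type 2, and with $(i,j)$ and $(k,l)$ it forms a tight semiorder.

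In the cycle case, take $(k,l)=(1,2)$. In the path case, $(2,3)$ works unless $(i,j)=(4,1)$. Then the component is exactly $1,2,3,4$, and any isolated pair of $A$ works. If there is none, compare the orders $4<1<2<3$ and $\{4,1\}<2<3$, with all other elements on top. Both are tight, and they differ only in $(4,1)$.

*Type 4: forced pairs with coefficient $-1$.* With the two pairs forcing it, such a pair forms a tight semiorder.

*Type 5: other pairs $b\in B$.* Adding $1$ to $a_b$ preserves C1 and C2 but destroys validity. A violating semiorder $S$ contains $b$ and is tight for $a$. By (2), $S\cap A$ is a path with two or three pairs. So $S\cap B$ has weight $-1$ or $-2$ respectively, and in the latter case it contains the forced pair joining the ends of the path. Hence $S\cap B$ consists of $b$ and at most one pair of Type 4, and $d_b=0$. ∎

**Example.** All inequalities described in the path case are FDI's. Indeed, apart from $(1,4)$, the pairs of $B$ leaving $1$ end at elements which no pair of $B$ leaves, and symmetrically for those entering $4$. So $1,2,3,4$ has no bypass, and Requirement 2 holds. The smallest instance is
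$$x_{12}+x_{23}+x_{34}-x_{21}-x_{32}-x_{43}-2x_{14}\leqslant1.$$
The FDI's on four elements were enumerated by Regenwetter and Davis-Stober (2011). Adding isolated pairs to $A$ gives infinite families.

## 6. Facet-Defining Inequalities from Critical Graphs

Let $G$ be a graph with a stable set $I$. Take two elements $p_v,q_v$ for each vertex $v$. Put $y_v=x(p_v,q_v)$ for $v\notin I$, and $y_v=1-x(q_v,p_v)$ for $v\in I$. Define
$$g_{G,I}(x)=\sum_v y_v-\sum_{uv\in E(G)}\bigl(x(p_u,q_v)+x(p_v,q_u)\bigr).$$
On linear orders this does not depend on $I$. Koppen (1995) proved that, for a connected $G$ with at least three vertices, $g_{G,\varnothing}\leqslant\alpha(G)$ is an FDI of the linear ordering polytope exactly when $G$ is critical.

Christophe, Doignon and Fiorini (2004) studied such inequalities for biorders, and Fiorini and Fishburn (2004) transferred facets from linear orders to weak orders. We prove the version we need without claiming priority for it. The point for us is that $I$ lowers the independent term by $|I|$.

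**Proposition 1.** *Let $G$ be connected with at least three vertices, and let $n=2|V(G)|$. Take $I=\varnothing$ for $P^n_{\rm IO}$, $P^n_{\rm SO}$ and $P^n_{\rm LO}$, and any stable set $I$ for $P^n_{\rm SWO}$. Then the maximum of $g_{G,I}$ is $\alpha(G)$. Provided $I$ is inclusion-maximal in the case of $P^n_{\rm SWO}$, the inequality $g_{G,I}\leqslant\alpha(G)$ is an FDI if and only if $G$ is critical.*

*Proof.* If $uv$ is an edge and $y_u=y_v=1$, then $p_u<q_v$ or $p_v<q_u$. For $u,v\notin I$, this is the Ferrers property. For $u\in I$, its failure would give $p_u\leqslant q_u\leqslant p_v<q_v\leqslant p_u$. Hence $g_{G,I}\leqslant\alpha(G)$. For a maximum stable set $J$, equality holds at any linear order with successive blocks
$$\{q_v:v\notin J\},\quad\{p_v:v\in J\},\quad\{q_v:v\in J\},\quad\{p_v:v\notin J\}. \tag{3}$$
If $uv$ is not critical, the inequality for $G-uv$ shows that $x(p_u,q_v)=x(p_v,q_u)=0$ on the face, which is then not a facet.

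Let $G$ be critical. By Koppen's theorem, the tight linear orders span an affine space of dimension $\binom n2-1$. The affine map $\tau(x)=(1-x_{ij}-x_{ji})_{i<j}$ sends them to $0$. For the three full-dimensional polytopes, it thus suffices to obtain every unit vector in the linear span of the images of tight orders. Tying two consecutive elements of (3) which form a null pair gives one such vector.

For $u\neq v$, some $J$ contains both or neither of $u,v$. Indeed, one of them, say $u$, has a neighbour $w\notin\{u,v\}$, and one of the two maximum stable sets provided by the critical edge $uw$ is suitable. This handles $\{p_u,p_v\}$ and $\{q_u,q_v\}$. Any $J$ containing $u$ handles $\{p_u,q_v\}$, and also $\{p_u,q_u\}$ when $u\in I$.

Finally, let $v\notin I$. Choose a neighbour $u$, taken in $I$ in the case of strict weak orders, and choose $J_0$ for the critical edge $uv$. Order the elements attached to the vertices other than $u,v$ as in (3), with $J_0$ for $J$. Insert $\{p_u,q_u,p_v,q_v\}$ between the second and third blocks. For strict weak orders, tie these four elements. Otherwise put among them the single pair $(p_u,q_u)$, which gives a semiorder. The result is tight, and its image is the unit vector of $\{p_v,q_v\}$ plus unit vectors already obtained. ∎

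## 7. The Difficulty of Recognizing Facet-Defining Inequalities

**Theorem 4.** *The following hold even when $a$ is restricted to $\{-1,0,1\}^{A_n}$.*

1. *For each fixed $\beta\geqslant0$, recognizing the FDI's (1) of $P^n_{\rm SWO}$, or of $P^n_{\rm LO}$, is DP-complete. In particular, so is recognizing their primary FDI's.*
2. *With $\beta$ part of the input, the problem is DP-complete for $P^n_{\rm PO}$, $P^n_{\rm IO}$ and $P^n_{\rm SO}$.*
3. *Under ETH, no algorithm solves it for $P^n_{\rm IO}$ or $P^n_{\rm SO}$ in time $\varphi(\beta)n^{o(\beta)}$ with $\varphi$ computable.*

The DP-hardness of recognizing critical graphs goes back to Papadimitriou and Wolfe (1988). The assertion on $P^n_{\rm LO}$ is essentially a combination of their work with Koppen's. For the others we also need to control the stability number and to know a maximal stable set of prescribed size. The following construction allows both.

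Let $G$ be a graph partitioned into $k\geqslant2$ nonempty cliques, its *parts*. A *transversal* is a stable set meeting every part. An *$i$-transversal* is a stable set meeting exactly the parts other than the $i$-th. We assume that each vertex has a *twin*, another vertex of its part with the same closed neighbourhood. Duplicating all vertices achieves this without affecting the existence of either kind of transversal.

Form $G^+$ by adding to the $i$-th part, for each $i$, a vertex $o_i$ adjacent to that part only. Form $H$ from $G^+$ by adding a vertex $z$, two vertices $v',v''$ for each vertex $v$ of $G^+$, and the following edges:

- $z$ and all the $v'$ form a clique, and all the $v''$ form a clique;
- $v'$ and $v''$ are adjacent to all vertices other than $v$ in the part of $v$;
- $u'$ is adjacent to $v''$ unless $uv\in E(G^+)$;
- $z$ is adjacent to every $o_i$.

**Lemma 4.** *The graph $H$ is connected. Its stability number is $k+2$ if $G$ has a transversal, and $k+1$ otherwise. In the latter case, $H$ is critical if and only if $G$ has an $i$-transversal $T_i$ for every $i$.*

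*Proof.* Connectivity is clear. The graph $H$ is covered by $k+2$ cliques, and $\{o_1,\dots,o_k,o_1''\}$ is stable. A stable set of size $k+2$ meets each clique. If it contained $u'$ and $v''$, it would contain the adjacent vertices $u$ and $v$. So it contains $z$, avoids all $o_i$, and includes a transversal. Conversely, a transversal containing $v$ can be extended by $z$ and $v''$.

Assume $\alpha(H)=k+1$. If $zo_i$ is critical, a stable set of size $k+2$ in $H-zo_i$ contains $z$ and meets each clique. It therefore includes an $i$-transversal.

Conversely, the table gives for each edge a set of $k+2$ vertices spanning only that edge. Each listed set is to be completed by $o_j$ for every part $j$ of $G^+$ which it does not meet, except a part marked as omitted.

| Edge | Set |
|---|---|
| $uv$ within a part | $u,v,o_j''$, with $j$ another part |
| $uv$ between parts | $u,v,u',v''$ |
| $u'v$ | $u',v,v''$ |
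| $u'v''$ or $u'v'$, with $uv\notin E(G^+)$ | the two ends, $u$ and $v$ |
| $u'v'$, with $u,v$ in one part | $u',v',w''$, with $w$ a third vertex of that part, which is omitted |
| $u'v'$, with $uv$ an edge between parts | $u',v',w'',u$, with $w$ a twin of $v$, whose part is omitted |
| $zu'$, with $u$ in part $i$ | $z,u',w''$ and $T_i$, with $w\neq u$ in part $i$, which is omitted |
| $zo_i$ | $z,o_i,o_i''$ and $T_i$ |

The edges $u''v$ and $u''v''$ are handled by exchanging single and double primes. ∎

*Proof of Theorem 4.* To *plant* a set in some parts of $G$ means to add one new vertex to each of these parts. The new vertices are mutually nonadjacent, and adjacent to all earlier vertices. We always plant before creating twins.

Take a formula with $k$ nonempty clauses. Let $G$ have a vertex for each occurrence of a literal, two vertices being adjacent when they are in the same clause or are complementary. The clauses are the parts. By Lemma 4, the formula is minimally unsatisfiable exactly when
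$$\alpha(H)=k+1\quad\text{and}\quad H\text{ is critical.} \tag{4}$$

1) We may assume $k\geqslant\beta+2$, since formulas with boundedly many clauses are handled in polynomial time. If $\beta=0$, let $I=\{o_1,\dots,o_k,o_1''\}$, which is maximal whenever $\alpha(H)=k+1$.

If $\beta\geqslant1$, first plant a set $R$ in $k-1-\beta$ parts. As $|R|\leqslant k-2$, this creates no transversal and no $i$-transversal. For any $r\in R$, the set $I=R\cup\{z,r''\}$ is a maximal stable set of $H$.

In both cases $|I|=k+1-\beta$. Hence $g_{H,I}\leqslant k+1$ has the form (1), with independent term $\beta$ and coefficients in $\{-1,0,1\}$. By Proposition 1, it is an FDI of $P^n_{\rm SWO}$ exactly when (4) holds. The same is true for $P^n_{\rm LO}$, on which $g_{H,I}=g_{H,\varnothing}$.

2) For interval orders and semiorders, use $g_{H,\varnothing}\leqslant k+1$. For partial orders, use $a^D\cdot x\leqslant k+1+|E(H)|$, with $D$ built from $H$ as in Section 4.

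The graph $L$ is obtained by replacing each edge of $H$ with a path of three edges, so $\alpha(L)=\alpha(H)+|E(H)|$. This operation preserves criticality of connected graphs with at least three vertices (see Lovász and Plummer, 1986). Conversely, deleting an end edge of the path which replaces $e$ gives stability number $\alpha(H-e)+|E(H)|$. So $L$ is critical exactly when $H$ is, and Lemma 2 applies.

3) Given a graph $G_0$ and $k\geqslant2$, take as parts $k$ copies of $V(G_0)$, each made a clique. Join two vertices in different parts when their originals are equal or adjacent. For each $i$, plant a set in all parts but the $i$-th. All $i$-transversals now exist, while a transversal exists exactly when $\alpha(G_0)\geqslant k$. Thus $g_{H,\varnothing}\leqslant k+1$ is an FDI exactly when $\alpha(G_0)<k$. Here $\beta=k+1$ and $n=O(k|V(G_0)|+k^2)$, so the lower bound of Chen et al. applies. ∎

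## 8. The Primary Facet-Defining Inequalities of the Strict Weak Order and Linear Ordering Polytopes

Doignon and Rexhep observed that Conditions C1 and C2 can fail for the last two polytopes. We show that no forbidden configuration can take their place. Fiorini (2006) has a result in a similar spirit for the acyclic subgraph polytope, whose facets he derives from those of arbitrary 0/1-polytopes.

**Theorem 5.** *For each of $P_{\rm SWO}$ and $P_{\rm LO}$, every $c\in\{-1,0,1\}^{A_m}$ is the restriction of the coefficient vector of a primary FDI $a\cdot x\leqslant0$ on $O(m^2)$ elements.*

*Proof.* We treat strict weak orders, and indicate the changes for linear orders at the end. Put $V=[m]$ and $E=\{e:c_e\neq0\}$. By extending $c$ if necessary, assume $|E|\geqslant2$.

*Construction.* For each $e\in E$, take a copy of the cycle $C_5$ on $0,1,2,3,4$, with its set $N_e$ of ten elements $p_v^e,q_v^e$. Call it the *gadget* $e$. All gadgets share the two elements $p_0,q_0$. We identify $p_3^e,q_3^e$ with elements of $V$ as follows:

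- if $c_e=1$, let $(p_3^e,q_3^e)=e$ and $I=\{0,2\}$;
- if $c_e=-1$, let $(q_3^e,p_3^e)=e$ and $I=\{0,3\}$.

The six other elements belong to $e$ alone. We call $p_1^e,p_4^e$ its *upper ports*, $q_1^e,q_4^e$ its *lower ports*, and $\{p_2^e,q_2^e,p_3^e,q_3^e\}$ its *core*.

The function $h_e=g_{C_5,I}-2+x(q_0,p_0)$ is linear, and its only term inside $V$ is $c_ex_e$. By Proposition 1,
$$h_e-x(q_0,p_0)\leqslant0 \tag{5}$$
is an FDI both for strict weak orders and for linear orders on $N_e$. In particular $h_e\leqslant1$. If $h_e=1$, then $q_0<p_0$. Moreover $p_1^e<q_1^e$ or $p_4^e<q_4^e$, because the terms of the vertices $2,3$ and of the edge $23$ total at most $1$.

A *cross pair* goes from an upper port of one gadget to a lower port of another. Choose an inclusion-minimal set $X$ of cross pairs such that, for all $e\neq f$, every order with $h_e=h_f=1$ contains a pair of $X$ between the ports of $e$ and $f$. The set of all cross pairs has this property, by the Ferrers property. Define
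$$a\cdot x=\sum_{e\in E}h_e-x(q_0,p_0)-\sum_{b\in X}x_b.$$
Then $a$ has coefficients in $\{-1,0,1\}$ and restricts to $c$. If exactly $r\geqslant1$ gadgets have $h_e=1$, then $a\cdot x\leqslant r-1-\binom r2\leqslant0$. If none has, then again $a\cdot x\leqslant0$. So the inequality is valid.

*Extending orders.* A gadget is *at rest* if its lower ports precede and its upper ports follow its six other elements, and its core is either entirely tied or ordered by a cyclic rotation of $p_2<q_2<p_3<q_3$. In each of these five cases $h_e=0$. Any relation between $p_3$ and $q_3$ is compatible with rest.

Hence any order on $N_e$ which is tight for (5) extends to an order tight for $a$. Insert the missing elements of $V$ anywhere, and put the other gadgets at rest, with their ports at the two extremes. Linear orders extend in this way to linear orders.

Let $d\cdot x=\delta$ hold on the face. If $y,z$ are consecutive in a tight linear order and both $(y,z)$ and $(z,y)$ are null, then tying and swapping them gives $d_{yz}=d_{zy}=0$.

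*Step 1: $d_{yz}=d_{zy}=0$ if $y\in N_e\setminus V$, and either $z\in V\setminus N_e$ or $z\in\{p_2^f,q_2^f\}$ with $f\neq e$.* Both pairs are null. In the first case, insert $z$ next to $y$ in a tight linear order on $N_e$, and extend without separating them.

In the second case, the tight linear orders on $N_e$ induce at least four of the six orders on $\{y,p_3^e,q_3^e\}$. Otherwise the facet (5) of the linear ordering polytope would satisfy a nontrivial equation involving only these three elements. The rotations of the core of $f$ induce three orders on $\{z,p_3^f,q_3^f\}$.

Let $C=V\cap N_e\cap N_f$. We can choose a tight linear order on $N_e$ and a rotation which order $C\cup\{y\}$ and $C\cup\{z\}$ alike. For $|C|=2$ this follows from $4+3>6$. For $|C|=1$ it holds because four orders of a triple cannot all agree on a pair, and for $C=\varnothing$ it is trivial. Merge the two orders with $y,z$ consecutive, and extend without separating them.

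*Step 2: pairs inside a gadget.* Fix $e$, and extend all tight orders on $N_e$ by one common rule. Put $V\setminus N_e$ above $N_e$ in a fixed order, and put the other ports at the extremes in a fixed order. Let the order on each other core depend only on the relation between its two elements of $V$.

By Step 1, the contribution to $d\cdot x$ of the pairs not inside $N_e$ then depends only on the relation between $p_3^e$ and $q_3^e$. There are three such relations, so this contribution is an affine function of $x(p_3^e,q_3^e)$ and $x(q_3^e,p_3^e)$. Since (5) is an FDI, $d$ agrees with some multiple $\lambda_ea$ on all other pairs inside $N_e$.

The pair $(q_0,p_0)$ shows that all $\lambda_e$ are equal. After subtracting this multiple of $a$, we may assume that $d$ is supported on pairs inside $V$ and pairs of ports of different gadgets.

*Step 3: the remaining pairs.* Put all gadgets at rest, with ports at the extremes and $p_0<q_0$. This is tight for every order on $V$, on the lower ports and on the upper ports. So $d$ vanishes inside each of these three sets.

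Next, let $y$ be an upper port of $e$ and $z$ a lower port of $f\neq e$. According as $y$ is $p_1^e$ or $p_4^e$, take on $N_e$ the tight linear order
$$q_0,q_2,q_4,p_1,p_3,q_1,q_3,p_0,p_2,p_4\qquad\text{or}\qquad q_0,q_2,p_4,q_4,p_1,p_3,q_1,q_3,p_0,p_2.$$
Extend it so that $V$ and all other cores follow $y$. Moving $z$ up to just before $y$ changes only null pairs. Tying $z$ with $y$ then gives $d_{zy}=0$. If $(y,z)\notin X$, swapping them gives $d_{yz}=0$. Now $d$ is supported on $X$, and the orders with all gadgets at rest show $\delta=0$.

Finally, let $b\in X$ join gadgets $e$ and $f$. By minimality of $X$, some order on $N_e\cup N_f$ has $h_e=h_f=1$ and meets $X$ exactly in $b$. Extend it with the other gadgets at rest. Its weight is $2-1-1=0$, so $d_b=0$. Thus $d=0$, and the face is a facet.

For $P_{\rm LO}$, use only linear orders throughout, including in the definition of $X$. Omit the ties, and read the assertions on $d$ modulo the equations $x_{yz}+x_{zy}=1$. In Step 3, use these equations to normalize $d_{zy}=0$ for each cross pair $(y,z)$. The rest is unchanged. ∎
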